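\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{/\!/}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[Vanishing regions over the motivic Steenrod algebra]{Vanishing regions for modules over the motivic Steenrod algebra of a field}
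\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal vanishing region of trigraded Ext for finite modules over the mod 2 motivic Steenrod algebra and its standard subalgebras, over every field of characteristic not 2. It is described by Margolis homology groups, some of them taken with respect to the inhomogeneous elements $Q_n+P^s_t$. For modules of finite type we obtain necessary and sufficient conditions for freeness and for a vanishing line, extending a theorem of Heard and Krause over $\C$.
\end{abstract}
\maketitle

\section{Introduction}
A bounded below module over a Hopf subalgebra of the classical Steenrod algebra is free if all its Margolis homology groups vanish, and its Ext groups have a vanishing line if the first few do. This is the work of Adams--Margolis \cite{AM71}, Anderson--Davis \cite{AD} and Miller--Wilkerson \cite{MW}. Heard and Krause \cite[Thm.~5.4]{HK} proved both statements for the mod 2 motivic Steenrod algebra over an algebraically closed field. They left the case of other fields open, including $\R$ \cite[Rem.~5.5]{HK}.

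The freeness criterion has since been extended to finitely generated $\cA(n)$-modules over $\R$ by Bhattacharya--Guillou--Li \cite{BGL}, and to the subalgebras $\mathcal E(n)$ over $\R$ and finite fields by Morris--Petersen--Tatum \cite{MPT}. Kylling--Wilson \cite{KW} carried the vanishing line of Guillou--Isaksen \cite{GI} for the sphere to fields of finite virtual cohomological dimension. Over $\C$, vanishing lines and planes are used to study periodicity by Krause \cite{Kra} and Li \cite{Li}.

Let $F$ be a field of characteristic not 2, with mod 2 Milnor $K$-theory $k$, motivic cohomology $\M=k[\tau]$ and Steenrod algebra $\cA$. Let $\rho\in k_1$ be the class of $-1$. A general vanishing theorem has to account for two phenomena.
\begin{enumerate}
\item Over $\R$, the powers of $\rho$ are nonzero classes in $\Ext^0_\cA(\M,\M)$ of arbitrarily negative topological degree, so there is no vanishing line.
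\item Over $\C$, neither $h_0$ nor $h_1$ is nilpotent, but $h_0h_1=0$. There is a large empty region between the two towers, which no vanishing line or plane can detect.
\end{enumerate}
We give a theorem that covers both, and show that it is optimal.

Throughout, $B\subset\cA$ is given by a profile function (Definition~\ref{def:profile}). Examples are $\cA$, $\cA(n)$ and, over $\C$, all the algebras of \cite{HK}. We write $M$ for a nonzero $B$-module which is $\M$-free and of finite type (Definition~\ref{def:ft}). Let $Q_n$ be dual to $\tau_n$ and, as in \cite{HK}, let $P^s_t$ be dual to $\xi_t^{2^{s-1}}$. The \emph{Margolis elements} are the $Q_n$ and the $P^s_t$ with $1\le s\le t$. They square to zero on $\bar M=\F\otimes_\M M$. We write $H(-;x)=\ker x/\operatorname{im}x$, and $|x|=(q(x),w(x))$ for the topological degree and weight of $x$.

Let $\nu(F)\le\infty$ be the least $n$ such that $\rho\colon k_j\to k_{j+1}$ is bijective for all $j\ge n$. It is finite if $F$ has finite virtual cohomological dimension, for example if $F$ is finitely generated, local or real closed.

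\begin{thmx}\label{thm:A}
\leavevmode
\begin{enumerate}[(i)]
\item $M$ is $B$-free if and only if $H(\bar M;x)=0$ for all Margolis elements $x\in B$.
\item Let $\nu(F)<\infty$ and $d\in\R$. Then $H(\bar M;x)=0$ for all Margolis elements $x\in B$ with $q(x)<d$ if and only if, for some $c$, the map
\[
\Ext_B^{p,q,w}(M,\M)\longrightarrow \big(\Ext_B(M,\M)[\rho^{-1}]\big)^{p,q,w}
\]
is bijective whenever $q<dp-c$. One can choose $c$ depending only on $d$, $\nu(F)$ and the connectivity of $M$. If $\nu(F)=\infty$, the map is not bijective on any such region.
\end{enumerate}
\end{thmx}

If $F$ is not formally real then $\rho$ is nilpotent, and (ii) is a vanishing line in the usual sense.

Our main result takes the weight into account. In the space $\R^3$ of degrees $(p,q,w)$ put
\[
[x]=(1,|x|),\qquad [\tau]=(0,0,-1),\qquad [\rho]=(0,-1,-1),\qquad u=(0,2,1).
\]
We write $\cone{x,\tau}$ for the cone of nonnegative combinations of $[x]$ and $[\tau]$, and so on. Besides $\bar M$, the module $M$ has a fibre $M^{\rm top}$, obtained by setting $k_{>0}=0$ and $\tau=1$. For each ordering $\sigma$ of $F$ it has a fibre $M^\sigma$, obtained by setting $\tau=0$ and sending the class of $a\in F^\times$ to $1$ or $0$ according as $a$ is negative or positive.

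\begin{defn}\label{def:W}
Let $W(M)\subset\R^3$ be the union of the following cones, where all operations are Margolis elements of $B$:
\begin{enumerate}
\item[(0)] $\cone\tau$, and also $\cone\rho$ if $F$ is formally real;
\item[(1)] $\cone x$, if $H(\bar M;x)\ne0$;
\item[(2)] $\cone{Q_n,P^s_t}$, if $s\le n$ and $H(\bar M;Q_n)$, $H(\bar M;P^s_t)$, $H(\bar M;Q_n+P^s_t)$ are all nonzero;
\item[(3)] $\cone{x,\tau}$, if $x$ is not of the form $P^t_t$ and $H(M^{\rm top};x)\neq0$;
\item[(4)] $\cone{P^s_t,\rho}$, if $H(M^\sigma;P^s_t)\ne0$ for some ordering $\sigma$.
\end{enumerate}
If $\nu(F)=\infty$, we replace this union by its sum with $\cone\rho$. Put $U(M)=W(M)+\cone u$.
\end{defn}

\begin{thmx}\label{thm:B}
Let $F$ be any field of characteristic not $2$, and let $M$ have finite rank over $\M$. Then $\Ext_B(M,\M)$ vanishes in all degrees at more than a fixed distance from $U(M)$. Moreover, $U(M)$ is the smallest closed cone, convex or not, which has this property and is stable under adding $\cone u$.
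\end{thmx}

Theorem~\ref{thm:main} is a version for modules of finite type, with uniform constants.

The vanishing statements are proved by induction over extensions of Hopf algebras, following Miller--Wilkerson. The additional observation is that if two operators act bijectively and their degrees differ by a nonzero multiple of $u$, then together they move any class to a degree where Ext is zero. This uses no linear functional, and so it produces non-convex bounds.

Section~\ref{sec:back} contains background. In Section~\ref{sec:quot} we define the algebras $B$ and compare them with finite subalgebras and with the cases $F=\C,\R$. The induction is carried out in Section~\ref{sec:fib}, and the main theorems are proved in Section~\ref{sec:proof}.

\section{Background}\label{sec:back}
\begin{thm}[Voevodsky \cite{V1,V2}, Hoyois--Kelly--{\O}stv{\ae}r \cite{HKO}]
We have $\M=k[\tau]$, with $k_n$ in bidegree $(n,n)$ and $\tau$ in bidegree $(0,1)$. The algebra $\cA$ is the $\M$-linear dual of the Hopf algebroid
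\[
\cA_*=\M[\tau_i,\xi_{i+1}\mid i\ge0]/(\tau_i^2+\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1}),
\]
which is $\M$-free on the monomials that are square-free in the $\tau_i$. Here $\tau_i$ and $\xi_i$ have homological bidegrees $(2^{i+1}-1,2^i-1)$ and $(2^{i+1}-2,2^i-1)$. The right unit fixes $k$, $\eta_R(\tau)=\tau+\rho\tau_0$, and the coproduct is
\[
\xi_n\mapsto\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\xi_i,\qquad
\tau_n\mapsto\tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\tau_i .
\]
\end{thm}

Thus $k$ is central in $\cA$, and $\cA/k_{>0}$ is the Steenrod algebra of $\C$. The ideal $I=(\tau,k_{>0})$ is invariant, and $\bar\cA=\cA/I\cA$ is the Hopf algebra dual to $\bar\cA_*=\F[\xi_1,\ldots]\otimes\Lambda(\tau_0,\ldots)$.

Put $e=q-2w$. The coordinates $(p,e)$ of $[P^s_t]$, $[Q_n]$, $[\tau]$, $[\rho]$ and $u$ are $(1,0)$, $(1,1)$, $(0,2)$, $(0,1)$ and $(0,0)$. The numbers $q(Q_n)=2^{n+1}-1$ and $q(P^s_t)=2^s(2^t-1)$ are pairwise distinct. Hence, if $P\ne P'$ are among the $P^s_t$ and $Q\ne Q'$ are among the $Q_n$, each of
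\begin{equation}\label{eq:u}
[P]-[P'],\qquad [Q]-[Q'],\qquad 2[Q]-2[P]-[\tau],\qquad [\tau]-2[\rho]
\end{equation}
is a nonzero multiple of $u$.

Call a finite set of Margolis elements \emph{compatible} if it is contained in $\{P^1_t,\dots,P^s_t\}\cup\{Q_n\mid n\ge s\}$ for some $0\le s\le t$. The quotient $\F[\xi_t]/(\xi_t^{2^s})\otimes\Lambda(\tau_n\mid n\in J)$ of $\bar\cA_*$ is a Hopf algebra with primitive generators whenever $s\le t$ and all $n\in J$ satisfy $n\ge s$. Its dual is exterior on $P^1_t,\dots,P^s_t$ and these $Q_n$. So a compatible set generates an exterior algebra, and by Milnor--Moore \cite{MM} any Hopf subalgebra of $\bar\cA$ containing this algebra is free over it. In particular, $(Q_n+P^s_t)^2=0$ in Definition~\ref{def:W}(2). Over $\C$ the relations $Q_n^2=0$, and $(P^s_t)^2=0$ for $s<t$, hold in $\cA$ itself. This follows by inverting $\tau$, which gives the classical Steenrod algebra \cite[\S2]{HK}.

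We write $h_y\in\Ext^1$ for the class of a primitive $y$. The next lemma is standard; compare \cite{Lin} and \cite[\S4]{MW}.

\begin{lem}\label{lem:nil}
Consider a quotient Hopf algebra of $\bar\cA_*$, or of the classical dual Steenrod algebra, in which $\xi_1=\dots=\xi_{t-1}=0$. Let $g_i$ be the class of $\xi_t^{2^i}$. Then $g_i$ is nilpotent for $i\ge t$. In the case of $\bar\cA_*$, if also $\tau_j=0$ for $j<n$, then $g_i$ is killed by a power of $h_{\tau_n}$ for $i\ge n$.
\end{lem}
\begin{proof}
We use the Steenrod operations on Ext \cite[Thm.~11.8]{May}, for which $\mathrm{Sq}^0g_i=g_{i+1}$. If $a\in\Ext^j$ and $ag_i=0$, then applying $\mathrm{Sq}^j$ gives $a^2g_{i+1}+\mathrm{Sq}^{j-1}(a)g_i^2=0$. Hence $a^3g_{i+1}=0$. Iterate this, starting from the relations $g_tg_0=0$ and $h_{\tau_n}g_n=0$ given by the coproducts of $\xi_{2t}$ and $\tau_{n+t}$. This proves the second claim and the nilpotence of $g_t$. For $i>t$, apply the ring map $\mathrm{Sq}^0$.
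\end{proof}

We also need some facts about $k$ \cite{Mil}. It is generated by $k_1$, and $a^2=\rho a$ for $a\in k_1$. Hence the degree zero part $O$ of $k[\rho^{-1}]$ is a Boolean ring. Its primes correspond to the graded $\F[\rho]$-algebra maps $\sigma\colon k\to\F[\rho]$, that is, to the orderings of $F$. Its localization at each prime is $\F$. If $\nu=\nu(F)$ is finite, then $k_{\ge\nu}\cong\rho^\nu O[\rho]$ as a $k$-module. The exact sequence in Galois cohomology for a quadratic extension gives $\nu(F)\le\operatorname{cd}_2F(\sqrt{-1})+1$.

\section{Quotient Hopf algebroids of $\cA_*$}\label{sec:quot}
\begin{defn}\label{def:profile}
A \emph{profile function} consists of a function $h\colon\{1,2,\ldots\}\to\{0,1,\ldots,\infty\}$ and a set $J$ of nonnegative integers such that:
\begin{enumerate}[(a)]
\item for $i,j\ge1$, either $h(i)\le j+h(i+j)$ or $h(j)\le h(i+j)$;
\item if $j\in J$ and $i+j\notin J$, with $i\ge1$, then $h(i)\le j$;
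\item if $j\notin J$ then $h(j+1)=0$ and, provided $\rho\ne0$, also $j+1\notin J$.
\end{enumerate}
We let $B\subset\cA$ be dual to $B_*=\cA_*/(\xi_i^{2^{h(i)}},\tau_j\mid i\ge1,\ j\notin J)$, and call $B$ \emph{finite} if it has finite rank over $\M$.
\end{defn}

Conditions (a) and (b) are those of Adams--Margolis \cite{AM74}; they say that the coproduct passes to $B_*$. By (c), the monomials divisible by a generator of the ideal span the ideal, so $B_*$ is $\M$-free on the remaining monomials. Compare \cite{Ric}. Over $\C$ we obtain all $\M$-free quotients \cite[Thm.~3.7]{HK}. Since $h(t)=\infty$ implies $h(2t)=\infty$, the set $J$ is infinite whenever $B$ is.

Let $\psi$ denote the linear form $q$ if $k_1=0$, and $q-w$ otherwise. It is positive on the bidegree of each Milnor basis element other than $1$. It is nonpositive on $\M$ and zero on $k$.

\begin{defn}\label{def:ft}
A free $\M$-module is of \emph{finite type} if, for every $n$, a homogeneous basis has only finitely many elements with $q\le n$ or $\psi\le n$. We let $\Delta\subset\{0\}\times\R^2$ be the convex hull of the bidegrees of a basis of $M$.
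\end{defn}

Over $\C$ this is the notion used in \cite{HK}. A nonzero subquotient $N$ of such a module has a lexicographically least bidegree, so $N\ne IN$. This gives Nakayama's lemma: a map of free $\M$-modules of finite type is bijective if it is so modulo $I$.

Put $\bar B=B/IB$, $B^\C=B/k_{>0}$ and $M^\C=M/k_{>0}$, so that $M^{\rm top}=M^\C/(\tau-1)$. For an ordering $\sigma$, the module $M_\sigma=M\otimes_k\F[\rho]$ is a module over the $\R$-motivic algebra with the same profile function. Let $\cP\subset\bar B$ be dual to $\cP_*=\F[\xi_1,\ldots]/(\xi_i^{2^{h(i)}})$. Over $\R$, the quotient $B_*/(\tau,\tau_0,\tau_1,\ldots)$ is the Hopf algebra $\cP_*[\rho]$, and it coacts on $B_*/\tau$ from the left. Dually, $B/\tau B$ is a $(\cP[\rho],B)$-bimodule. Hence $\cP[\rho]$ acts on $M_\sigma/\tau$, and $\cP$ acts on $M^\sigma=M_\sigma/(\tau,\rho-1)$.

\begin{lem}\label{lem:split}
Let $(X,\pi)$ be $(M^\C,\tau)$ or $(M_\sigma/\tau,\rho)$, and let $x$ be an operation allowed in Definition~\ref{def:W}(3) or (4) respectively. Then $X$ is a direct sum of pieces $\F[\pi]\{a\}$ with $xa=0$ and $\F[\pi]\{a,b\}$ with $xa=\pi^jb$. In particular, if $\cone{x,\pi}$ is a cone of type (3) or (4), then $\cone x$ is a cone of type (1).
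\end{lem}
\begin{proof}
Graded by $q$, respectively $q-w$, the module $X$ is a complex of finitely generated free modules over the graded principal ideal domain $\F[\pi]$. So it splits as stated. If $H(X/(\pi-1);x)\ne0$ there is a piece of the first kind, and it contributes to $H(\bar M;x)$.
\end{proof}

The group $\Ext^{p,q,w}$ is derived from maps which lower bidegree by $(q,w)$. We write $\supp G$ for the set of degrees in which a trigraded group $G$ is nonzero, and put $\cS(M)=\supp\Ext_B(M,\M)$. The mapping cone of $\rho$ on $N$ is written $N\mm\rho$.

We compute Ext with the normalized bar resolution $\beta_p(M)=B\otimes_\M(B/\M)^{\otimes p}\otimes_\M M$. It is free, exact in $M$, and compatible with base change in $k$. On the complex $C(M)=\Hom_B(\beta(M),\M)$ the function $\psi-p$ is bounded below. A range $\psi-p\le N$ involves only finitely many Milnor basis elements, and a given value of $\psi$ involves only finitely many generators of $\beta(M)$. In particular, $C(M)$ is a direct sum of bounded complexes of free $k$-modules.

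\begin{lem}\label{lem:les}
Let $B$ be finite, and let $y\in B_*$ be a nonzero primitive of the form $\tau_n$ or $\xi_t^{2^{s-1}}$, dual to $x\in B$. Suppose that $B'_*=B_*/(y)$ is given by a profile function and has half the rank of $B_*$. Then there is a long exact sequence
\[
\cdots\to\Ext_B^{z}(M,\M)\to\Ext_{B'}^z(M,\M)\to\Ext_B^{z-(0,|x|)}(M,\M)\xrightarrow{h_y}\Ext_B^{z+(1,0,0)}(M,\M)\to\cdots
\]
and likewise with coefficients in $\M\mm\rho$. There are corresponding sequences for finite Hopf subalgebras of $\bar\cA$, for their base changes to $\F[\rho]$, and for the removal of one generator from an exterior algebra.
\end{lem}
\begin{proof}
By Milnor--Moore and Nakayama, $B$ is free over $B'$ on $1$ and $x$. So $\Ext_{B'}(M,\M)=\Ext_B(M,L)$, where $L=\Hom_{B'}(B,\M)\subset B_*$. The module $L$ contains $1$ and $y$, and evaluation at $1$ and $x$ shows that they form an $\M$-basis. Thus $L$ is the extension with class $h_y$. The other cases have the same proof.
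\end{proof}

For $n\ge-1$ let $B_n=B\cap\cA(n)$ be the finite algebra obtained by also killing $\xi_i^{2^{n+1-i}}$ for $i\le n$, and $\xi_j,\tau_j$ for $j>n$. Thus $B_{-1}=\M$. Let $T_n$ be the set of all $Q_j$ and $P^s_t$ in $B\setminus B_n$, including those with $s>t$.

\begin{lem}\label{lem:approx}
Let $\cS_n=\supp\Ext_{B_n}(M,\M)$.
\begin{enumerate}[(i)]
\item Given $N$, restriction to $B_n$ is bijective on Ext in the range $\psi-p\le N$ for large $n$.
\item $\cS(M)\subset\cS_n+\cone{T_n}$.
\item Each point of $\cS_n$ is the sum of a point of $\cS(M)$ and vectors $(0,|x|)$ for distinct $x\in T_n$.
\end{enumerate}
The same holds with coefficients in $\M\mm\rho$, and (i) holds with coefficients in $\F$.
\end{lem}
\begin{proof}
Part (i) holds already for the bar complexes. We pass from $B_{n+1}$ to $B_n$ by killing $\xi_1^{2^n},\xi_2^{2^{n-1}},\dots,\xi_{n+1},\tau_{n+1}$ in turn. Each step is trivial or is as in Lemma~\ref{lem:les}. By that lemma, a degree $z$ in the support for the larger algebra lies in the support for the smaller one after subtracting $[x]$ some number of times. If $z$ is in the support for the smaller algebra, then $z$ or $z-(0,|x|)$ is in the support for the larger one. This proves (ii) and (iii) with any $B_{n'}$, $n'\ge n$, in place of $B$. Now apply (i).
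\end{proof}

We write $Y\subset Z+O(1)$ if $Y$ lies within a bounded distance of $Z$. The structure of $k_{\ge\nu}$ is used in a similar way to the following in \cite[\S4]{KW}.

\begin{lem}\label{lem:field}
We have $\cS(M)\subset\cS(M^\C)+\cone\rho$. Suppose that $\nu=\nu(F)<\infty$, and let $\cS_\R=\bigcup_\sigma\cS(M_\sigma)$. Then, with bounds depending only on $\nu$,
\begin{gather*}
\cS(M)\subset(\cS(M^\C)\cup\cS_\R)+O(1),\qquad \cS_\R\subset(\cS(M)\cup\cS(M^\C))+O(1),\\
\supp\Ext_B(M,\M\mm\rho)\subset\cS(M^\C)+O(1).
\end{gather*}
\end{lem}
\begin{proof}
Let $T$ be a nonnegatively graded $k$-module. Filtering $T$ by degree gives a filtration of $C(M)\otimes_kT$, finite in each tridegree, with quotients $C(M^\C)\otimes T_j$. Taking $T=k$ proves the first claim. Taking $T$ to be the kernel or cokernel of $\rho$ on $k$ proves the last.

For the other two, take $T=k/k_{\ge\nu}$ and use the exact sequence $0\to\rho^\nu O[\rho]\to k\to T\to0$. In each degree the cohomology of $C(M)\otimes_kO[\rho]$ is an $O$-module, whose localization at $\sigma$ is the cohomology of $C(M_\sigma)$. So its support is $\cS_\R$.
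\end{proof}

\section{The fibres of a finite subalgebra}\label{sec:fib}
In this section $B$ is finite. Put $Z=\Delta+U(M)$. We call a trigraded group \emph{controlled} if its support lies within a distance of $Z$ that depends only on the profile function and on $\nu(F)$.

\begin{lem}\label{lem:two}
Let $G$ be a trigraded group on which $\psi$ is bounded below. Let $f_1,\dots,f_r$ be homogeneous endomorphisms of $G$ with controlled kernels and cokernels. Suppose that
\begin{enumerate}[(a)]
\item some composite of the $f_i$ is zero, or
\item some integer combination of their degrees is a nonzero multiple of $u$.
\end{enumerate}
Suppose also that the degrees and the relation depend only on the profile function. Then $G$ is controlled.
\end{lem}
\begin{proof}
Let $z$ be far from $Z$. Since $Z+\cone u=Z$, every point of $z-\cone u$ is at least as far from $Z$. So the $f_i$ are bijective on a wide neighbourhood of this ray. In case (a) we get $G^z=0$ at once. In case (b) there is an $a>0$ with $G^z\cong G^{z-au}\cong G^{z-2au}\cong\cdots$. These groups are eventually zero because $\psi(u)>0$.
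\end{proof}

We treat three triples $(D,S,X)$ of an algebra, its ground ring and a module:
\begin{equation}\label{eq:triples}
(\bar B,\F,\bar M),\qquad (B^\C,\F[\tau],M^\C),\qquad(\cP[\rho],\F[\rho],M_\sigma/\tau).
\end{equation}
An \emph{elementary} subalgebra of $D$ is $S$ itself, or the exterior $S$-algebra on one Margolis element. In the second and third cases we require this element to be as in Lemma~\ref{lem:split}. In the first case we also allow the exterior algebra on a compatible pair $Q=Q_n$, $P=P^s_t$.

\begin{lem}\label{lem:elem}
If $E\subset D$ is elementary, then $\Ext_E(X,S)$ is controlled.
\end{lem}
\begin{proof}
The group $\Ext^0$ lies in $X^\vee=\Hom_S(X,S)$, which is controlled by the cones of type (0). So let $p>0$.

Suppose that $E$ has one generator $x$. Then $\Ext^p$ is $H(X^\vee;x)$ shifted by $p[x]$, which settles the case $S=\F$. Otherwise use Lemma~\ref{lem:split}. A piece of the first kind contributes degrees in $\Delta+\cone{x,\pi}$, and its presence implies $\cone{x,\pi}\subset W(M)$. A piece of the second kind contributes the classes $\pi^ia^\vee$ with $0\le i<j$. If $j>0$ then $\cone x\subset W(M)$. The bidegrees of these classes lie on the segment from $|a|$ to $|b|-|x|$, which is within a bounded distance of $\Delta$ by convexity.

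Now let $E$ be exterior on $Q$ and $P$. Then $\Ext_E(X,\F)$ is the cohomology of $X^\vee[h_Q,h_P]$ with differential $Qh_Q+Ph_P$, where $h_Q$ and $h_P$ have degrees $[Q]$ and $[P]$. Its support lies in $\Delta+\cone{Q,P}$. So we may assume that one of the three groups in Definition~\ref{def:W}(2) vanishes.

If $H(X;Q)=0$, then $\Ext_E(X,\F)=\Ext_{\Lambda(P)}(X/QX,\F)$ is supported in $\Delta+\cone P$. This suffices unless $H(X;P)=0$ too. In that case the isomorphism $Q\colon X/QX\to QX$ and the long exact sequence in $P$-homology show that $H(X/QX;P)$ is periodic, with period $q(Q)-q(P)\ne0$. It is bounded below, hence zero, and so $\Ext^p=0$. The roles of $Q$ and $P$ can be exchanged.

There remains the case where $\cone Q$ and $\cone P$ lie in $W(M)$ and $H(X;Q+P)=0$. Let $(p,\gamma)$ be in the support, and let $I_i$ be the segment from $\gamma-i|Q|$ to $\gamma-i|P|$. It lies on a line $L_i$ with direction $|Q|-|P|$. In degree $(i,\gamma)$ our complex is the part of $X^\vee$ on $I_i$, and the differential is $Q+P$. In particular $I_p$ meets $\Delta$. If $L_i\cap\Delta\subset I_i$ for $i=p-1,p,p+1$, then $\Ext^{p,\gamma}$ is dual to a summand of $H(X;Q+P)=0$, a contradiction. So $\Delta$ contains a point of one of these lines beyond an end of $I_i$. The segment joining that point to a point of $I_p\cap\Delta$ lies in $\Delta$ and passes within a bounded distance of an end of $I_p$. Hence $(p,\gamma)$ is within a bounded distance of $\Delta+\cone Q$ or of $\Delta+\cone P$.
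\end{proof}

\begin{prop}\label{prop:fibres}
For each triple in \eqref{eq:triples}, $\Ext_D(X,S)$ is controlled.
\end{prop}
\begin{proof}
\emph{The case $S=\F$.} We use induction on dimension. We let $D$ range over the Hopf subalgebras of $\bar B$ given by pairs $(h,J)$ satisfying Definition~\ref{def:profile}(a),(b), and over the exterior subalgebras on compatible sets. By induction, every class $h_y$ as in Lemma~\ref{lem:les} acts with controlled kernel and cokernel.

If $D$ is exterior on a compatible set, then it is elementary, or it has two generators of type $P$, or two of type $Q$. We conclude by Lemma~\ref{lem:elem}, or by Lemma~\ref{lem:two}(b) and \eqref{eq:u}.

Otherwise $h\ne0$. Let $t$ be least with $s=h(t)>0$. The element $y=\xi_t^{2^{s-1}}$ is primitive with square zero. If $J\neq\emptyset$, so is $\tau_n$ for $n=\min J$.
\begin{itemize}
\item If $s>t$, or if $J\ne\emptyset$ and $s>n$, apply Lemmas~\ref{lem:nil} and~\ref{lem:two}(a).
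\item If $s\le t$ and $h(t')>0$ for some $t'>t$, take the least such $t'$. Then $\xi_{t'}$ is primitive, because $\xi_t^{2^t}=0$. Apply Lemma~\ref{lem:two}(b) to the classes of $y$ and $\xi_{t'}^{2^{h(t')-1}}$.
\end{itemize}
If neither case occurs, then $D$ is exterior on the compatible set $\{P^1_t,\dots,P^s_t\}\cup\{Q_j\mid j\in J\}$, which we have dealt with.

\emph{The case $S=\F[\rho]$.} The same argument applies, with $J=\emptyset$.

\emph{The case $S=\F[\tau]$.} We use induction over the subalgebras given by profile functions and the exterior subalgebras on subsets of $\{Q_{t-1},P^1_t,\dots,P^{t-1}_t\}$, for $t\ge1$. By the first case, $\tau$ acts with controlled kernel and cokernel. So by Lemma~\ref{lem:two}(b) and \eqref{eq:u}, we are done whenever Lemma~\ref{lem:les} provides two different classes $h_y$. Together with Lemma~\ref{lem:elem}, this covers the exterior algebras.

Otherwise let $t-1=\min J$ and $s=h(t)$. After inverting $\tau$, the dual of $D$ is a base change of a quotient of the classical dual Steenrod algebra $\F[\zeta_1,\zeta_2,\ldots]$. Up to units, $\tau_{i-1}=\zeta_i$ and $\xi_i=\zeta_i^2$. Let $y$ be $\tau_{t-1}$ if $s=0$ and $\xi_t^{2^{s-1}}$ if $s>0$. It corresponds to $\zeta_t^{2^s}$, and it satisfies the hypotheses of Lemma~\ref{lem:les}. If $s\ge t$, then $\tau^ah_y^b=0$ for some $a,b$ by Lemma~\ref{lem:nil}, and Lemma~\ref{lem:two}(a) applies. If $s<t$ and $J$ has a next element $t'-1$, then $\zeta_{t'}$ is primitive, and the same recipe gives a second class $h_{y'}$. If $s<t$ and $J=\{t-1\}$, then $D$ is exterior on $Q_{t-1},P^1_t,\dots,P^s_t$.
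\end{proof}

The next lemma relates the third triple to Ext over $\R$. It is a version, before inverting $\rho$, of the calculations in \cite[Thm.~4.1]{DI} and \cite[Prop.~4.1]{GHIR}.

\begin{lem}\label{lem:real}
Let $F=\R$, $m=|J|$ and $\theta=\tau^{2^m}$. Then $\theta$ is central in $B$. There is an injection of $B$-modules $\M/\theta\to L$, whose cokernel is a finite extension of shifts of $\F$, such that
\[
\Ext_B(M,L)\cong\Ext_{\cP[\rho]}(M/\tau,\F[\rho]).
\]
\end{lem}
\begin{proof}
By Milnor--Moore and Nakayama, $B/\tau B$ is free of rank $2^m$ over $\cP[\rho]$. So $\beta(M)/\tau$ is a $\cP[\rho]$-free resolution of $M/\tau$, and the isomorphism holds for $L=\Hom_{\cP[\rho]}(B/\tau B,\F[\rho])$. This is a free $\F[\rho]$-module of rank $2^m$, contained in $B_*/\tau$.

The identification $\M/\tau=\F[\rho]$ is adjoint to a $B$-linear map $\M\to L$. This map is $\eta_R$, so it sends $\tau^i$ to $(\rho\tau_0)^i$. We have $J=\{0,\dots,m-1\}$, and $\tau_0^{2^j}=\rho^{2^j-1}\tau_j$ modulo $\tau$ and the $\xi_i$. Hence the images of $\tau^i$ for $i<2^m$ are independent over $\F[\rho]$. The cokernel is therefore finite, and filtering it by $q+w$ shows that it is built from copies of $\F$.

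The kernel is a bihomogeneous ideal whose quotient is $\F[\rho]$-free of rank $2^m$, so it is $\theta\M$. This is a $B$-submodule, on which $q-w$ is largest at $\theta$. So every Milnor basis element other than $1$ kills $\theta$. Thus $\eta_R(\theta)=\theta$, and $\theta$ is central.
\end{proof}

\begin{thm}\label{thm:finite}
For finite $B$ and any $F$, the group $\Ext_B(M,\M)$ is controlled.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:field} it suffices to treat $F=\C$, which is part of Proposition~\ref{prop:fibres}, and $F=\R$. Over $\R$, that proposition and Lemma~\ref{lem:real} show that $\Ext_B(M,\M/\rho)$ and $\Ext_B(M,\M/\theta)$ are controlled. Now apply Lemma~\ref{lem:two}(b) to $\rho$ and $\theta$.
\end{proof}

\section{Margolis homology, free modules, and vanishing regions}\label{sec:proof}
Fix linear forms $\ell_1,\dots,\ell_r$ on $\R^3$, with $r\ge1$ and $\ell_i(u)>0$. Let $\Omega$ be the open cone on which they are all negative. A trigraded group \emph{vanishes deep in $\Omega$} if, for some $c$, it is zero in every degree $z$ with $\ell_i(z)<-c$ for all $i$. This property is preserved by shifts, extensions and retracts.

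We first show that the cones in $W(M)$ obstruct such vanishing. The use of inhomogeneous elements comes from the theory of rank varieties; see \cite{NP} for the Steenrod algebra. Step~4 adapts the tensor nilpotence argument of Hopkins and Neeman \cite{Nee}.

\begin{prop}\label{prop:nec}
Let $B$ be finite and let each $\ell_i$ be bounded below on $\Delta$. Suppose that $\Ext_B(M,\M\mm\rho)$ vanishes deep in $\Omega$. Then $\Omega$ misses every cone $\kappa$ of type (1), (2) or (3). If $\nu(F)=\infty$ and $M$ has finite rank, then $\Omega$ also misses $\kappa+\cone\rho$ for $\kappa$ of type (1) or (2).
\end{prop}
\begin{proof}
Let $k'=\F[\rho]$ be a polynomial ring if $\rho\ne0$ in $k$, and let $k'=\F$ otherwise. Then $B=B'\otimes_{k'}k$, where $B'$ is the algebra over $\R$, respectively $\C$, with the same profile function. Let $\theta$ be a positive power of $\tau$ which is central in $B'$.

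Let $(D,S,X)$ be the first triple in \eqref{eq:triples} if $\kappa$ has type (1) or (2), and the second if $\kappa$ has type (3). Let $E$ be the exterior $\F$-algebra on the operations $x$ that define $\kappa$. Let $R$ be the polynomial $\F$-algebra on classes $h_x$ of degree $[x]$. For a complex $N$ of $E$-modules we give $N\otimes R$ the additional differential $\sum x\otimes h_x$. The subscript ``loc'' means that we invert the $h_x$, and in type (3) also $\theta$.

\emph{Step 1: a complex $\Phi$.} The module $D^\vee=\Hom_S(D,S)$ has commuting actions of $B'$ and $E$. Let $\Pi=(\Pi_1\to\Pi_0)$ be a resolution of it, with $\Pi_0$ a finitely generated free $B'\otimes E$-module and $\Pi_1$ the kernel. Both terms are $k'$-free and finitely generated over $k'[\tau]$. Put
\[
\Phi=\Phi(M)=\Hom_B\big(\beta(M),\Pi\otimes_{k'}k\big)\otimes R .
\]
This is a differential graded module over $k\otimes R[\theta]$. Like $C(M)$, it is a direct sum, over the values of $\psi$, of bounded complexes of free $k$-modules. So tensor products over $k$ with $\Phi$ are derived tensor products. The same holds for the filtered colimit $\Phi_{\rm loc}$.

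Since $D$ is free over $S\otimes E$, the complex $\Pi\otimes R$ is a $k'$-free model of $L=\Hom_{S\otimes E}(D,S)$. Hence $H(\Phi)=\Ext_B(M,L\otimes^{\mathbb L}_{k'}k)$. Filtering by topological degree shows that $L$ is a finite extension of shifts of $S$, and $\F$ is the cone of $\tau$ on $\F[\tau]$. Finally, $\F[\tau]\otimes^{\mathbb L}_{k'}k$ is $\M\mm\rho$ if $\rho\ne0$, and is a summand of it if $\rho=0$. So $H(\Phi)$ vanishes deep in $\Omega$.

\emph{Step 2: reduction modulo $k_{>0}$.} Define a linear form vanishing on $\kappa$ by
\[
\lambda=q-q(x)p\ \text{ in types (1) and (3)},\qquad \lambda=q-q(P)(p-e)-q(Q)e\ \text{ in type (2)}.
\]
We claim that if $\lambda$ is bounded below on $\Delta$, and in type (2) the module $\bar M$ is finite on each line with direction $|Q|-|P|$, then $\Phi_{\rm loc}\otimes_k\F$ is not acyclic.

Let $G$ be the cohomology of $\Hom_{B^\C}(\beta(M^\C),D^\vee)\otimes R\simeq X^\vee\otimes R$. The Margolis homology group which defines $\kappa$ is nonzero, so $G_{\rm loc}\ne0$. In type (2) this uses the finiteness assumption: each degree of $G_{\rm loc}$ is dual to the part of $H(\bar M;Q+P)$ on one line. If $\rho=0$, then $G$ is the cohomology of $\Phi\otimes_k\F$ and we are done.

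If $\rho\ne0$, then $\Pi\otimes_{k'}\F$ has two homology modules, $D^\vee$ and its shift by $(1,1)$. If $\Phi_{\rm loc}\otimes_k\F$ were acyclic, the resulting connecting map would be a bijection $G_{\rm loc}\to G_{\rm loc}$ of degree $(2,1,1)$. But $\lambda$ is bounded below on $G_{\rm loc}$. Also $\lambda(2,1,1)$ is $1-2q(x)$ or $(q(Q)+1)-3q(P)$, and neither is zero since $q(Q)+1$ is a power of $2$. This proves the claim.

\emph{Step 3: the first assertion.} Suppose that $\Omega$ meets $\kappa$. Then some monomial involving all the inverted elements has degree in $\Omega$. By Step~1 it acts locally nilpotently on $H(\Phi)$. So $\Phi_{\rm loc}$ is acyclic, and hence so is $\Phi_{\rm loc}\otimes_k\F$. In types (1) and (3) this contradicts Step~2.

In type (2), we now know that $\Omega$ contains neither $[Q]$ nor $[P]$, although it contains a point between them. So two forms $\ell_i,\ell_j$ take values of opposite signs on $[Q]-[P]$. Both are bounded below on $\Delta$, which gives the finiteness needed in Step~2. On the plane $p=0$ the form $\lambda$ is a positive combination of $\ell_i$ and $\ell_j$, so it is bounded below on $\Delta$. Again we contradict Step~2.

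\emph{Step 4: the second assertion.} As $M$ has finite rank, it is obtained by base change from a module $M''$ over a subring $k''\subset k$ generated by $\rho$ and finitely many other elements of $k_1$. Let $A=k''\otimes R$ and $\Phi''=\Phi(M'')$, so that $\Phi=\Phi''\otimes_{k''}k$.

The $A$-module $\Phi''$ is perfect. Indeed, filtering a basis by $q-w$ shows that $M''$ is a finite extension of shifts of $k''[\tau]$. The complex $\Phi(k''[\tau])$ is a base change of $\Phi(k'[\tau])$. The cohomology of the latter is $R$, which is finitely generated over the polynomial ring $k'\otimes R$.

Let $f\colon Y\to A$ be the fibre of the unit $A\to\operatorname{RHom}_A(\Phi'',\Phi'')$. The ring $R_{\rm loc}$ is a graded field. By Step~2 the unit therefore becomes split injective after localizing and reducing modulo $\mathfrak m=k''_{>0}$. So $f_{\rm loc}$ lifts to $\mathfrak mA_{\rm loc}$, and $f^{\otimes n}_{\rm loc}$ lifts to $\mathfrak m^nA_{\rm loc}$.

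The relation $a^2=\rho a$ shows that $k''$ is a finitely generated $\F[\rho]$-module. So for large $n$ the map $\rho\colon\mathfrak m^{n-1}\to\mathfrak m^n$ is bijective, and $f_{\rm loc}^{\otimes n}$ is divisible by $\rho$. Since $\rho$ is null on $A\mm\rho$, it follows that $(A\mm\rho)_{\rm loc}$ is a retract of $N_{\rm loc}$, where $N=\operatorname{cone}(f^{\otimes n})\mm\rho$. By compactness, multiplication by some monomial of $R$ on $A\mm\rho$ factors through a shift of $N$. The module $N$ lies in the thick subcategory generated by the shifts of $\Phi''$.

Now extend scalars to $k$. The cohomology of $N\otimes^{\mathbb L}_{k''}k$ vanishes deep in $\Omega$, and monomials act injectively on $R\otimes H(k\mm\rho)$. So $R\otimes H(k\mm\rho)$ vanishes deep in $\Omega$. Since $\nu(F)=\infty$, the group $H(k\mm\rho)$ is nonzero within a bounded distance of $j[\rho]$ for infinitely many $j$. Hence $\Omega$ misses $\kappa+\cone\rho$.
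\end{proof}

We can now prove the criterion for modules of finite type.

\begin{thm}\label{thm:main}
Let $B$ be given by any profile function, and suppose that $\ell_i\ge m$ on $\Delta$ for all $i$.
\begin{enumerate}[(i)]
\item If $\Omega\cap W(M)=\emptyset$, then $\Ext_B^z(M,\M)=0$ whenever $\ell_i(z)<m-c$ for all $i$. Here $c$ depends only on the $\ell_i$ and $\nu(F)$.
\item Suppose that $\nu(F)<\infty$, or that $M$ has finite rank, or that $r=1$. If $\Ext_B(M,\M)$ vanishes deep in $\Omega$, then $\Omega\cap W(M)=\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\ell_i(u)>0$, we have $\ell_i([x])\ge0$ and $\ell_i(0,|x|)\ge0$ for all $x\in T_n$, once $n$ exceeds a bound depending only on the $\ell_i$.

(i) By Lemma~\ref{lem:approx}(ii) and Theorem~\ref{thm:finite}, we have $\cS(M)\subset\Delta+U(M)+\cone{T_n}+O(1)$. At each point of $U(M)$ some $\ell_i$ is nonnegative. There are only finitely many possible profile functions for $B_n$, so the constant is as claimed.

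(ii) By Lemma~\ref{lem:approx}(iii) the hypothesis passes to $B_n$ for large $n$, and then to all $B_n$. So we may assume that $B$ is finite. The case $B_{-1}=\M$ shows that $\Omega$ misses $\cone\tau$, and that it misses $\cone\rho$ if $k$ is nonzero in all degrees. The latter holds if $F$ is formally real or $\nu(F)=\infty$. By Proposition~\ref{prop:nec}, $\Omega$ misses the cones of types (1)--(3).

Let $\nu(F)=\infty$. By Lemma~\ref{lem:split} and the relation $[\tau]=2[\rho]+u$, it remains to see that $\Omega$ misses $\kappa+\cone\rho$ for $\kappa$ of type (1) or (2). For finite rank this is Proposition~\ref{prop:nec}. For $r=1$ it holds because the complement of $\Omega$ is convex.

Let $\nu(F)<\infty$. It remains to treat a cone $\cone{P,\rho}$ with $H(M^\sigma;P)\ne0$. By (i), the Ext groups of $M^\C$ vanish deep in $\Omega$, and hence so do those of $\bar M$. By Lemma~\ref{lem:field} so do those of $M_\sigma$, and by Lemma~\ref{lem:real} so does $\Ext_{\cP[\rho]}(M_\sigma/\tau,\F[\rho])$. Let $E$ be the exterior $\F[\rho]$-algebra on $P$. Then $\cP[\rho]$ is $E$-free, and $\Hom_E(\cP[\rho],\F[\rho])$ is a finite extension of shifts of $\F[\rho]$. So $\Ext_E(M_\sigma/\tau,\F[\rho])$ vanishes deep in $\Omega$. By Lemma~\ref{lem:split} this group contains a shift of $\F[\rho,h_P]$. Hence $\Omega$ misses $\cone{P,\rho}$.
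\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) The condition is necessary because $\bar B$ is free over each $\Lambda(x)$. If it holds, then $W(M)$ lies in the plane $p=0$ by Lemma~\ref{lem:split}. By Proposition~\ref{prop:fibres}, $\bar M$ has a finite minimal resolution over the self-injective algebra $\bar B_n$, so it is $\bar B_n$-free. Then $\bar M=\operatorname{colim}_n\bar B\otimes_{\bar B_n}\bar M$ is flat over $\bar B$ and bounded below, hence free. Lift a basis to $M$ and apply Nakayama's lemma.

(ii) Let $\Omega=\{q<dp\}$. Its translates are stable under adding $[\rho]$. So the localization map is bijective on a translate of $\Omega$ if and only if $\Ext_B(M,\M\mm\rho)$ vanishes deep in $\Omega$. If the Margolis homology groups vanish as stated, then $\Omega$ misses $W(M^\C)$. The vanishing, with the stated constant, follows from Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:field}.

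Conversely, the vanishing passes to every $B_n$ by Lemma~\ref{lem:approx}(iii), and Proposition~\ref{prop:nec} applies. If $\nu(F)=\infty$, the vanishing fails for $B_{-1}=\M$, since $H(k\mm\rho)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $U=U(M)$. Replacing an operation in Definition~\ref{def:W} by one of the same kind and higher degree only shrinks $\kappa+\cone u$. Every subset of $\mathbb N^2$ has finitely many minimal elements. So $U$ is the union of finitely many cones $\kappa+\cone u$, and in particular it is closed.

\emph{Minimality.} Let $V=V+\cone u$ be a closed cone with $\cS(M)\subset V+O(1)$, and suppose that $y\in W(M)\setminus V$. The cone $\cone{y,-u}$ contains no line, and it meets $V'=V\cap\{\psi\ge0\}$ only in $0$. Thicken it to an open polyhedral cone $\Omega$ containing $y$ and $-u$, whose closure meets $V'$ only in $0$. The forms defining $\Omega$ are positive on $u$. All limiting directions of $\cS(M)$ lie in $V'$, so $\cS(M)\cap\Omega$ is bounded. This contradicts Theorem~\ref{thm:main}(ii).

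\emph{Vanishing.} For finite $B$ this is Theorem~\ref{thm:finite}, so let $B$ be infinite. The action on a basis of $M$ has only finitely many nonzero structure constants, so there are only finitely many different modules $M_\sigma$. By Lemma~\ref{lem:field} we may therefore assume that $F$ is $\C$ or $\R$.

Choose $Q=Q_n\in B$ and, if $\cP$ is infinite, $P=P^1_t\in B$. Take $n$ and $t$ so large that $Q$ and $P$ act trivially on the fibres of $M$, and have degree much larger than the operations in our finite list of cones $\kappa$. Lemma~\ref{lem:approx}(ii) and Theorem~\ref{thm:finite} give
\begin{equation}\label{eq:crude}
\cS(M)\subset U+\cone{Q,P}+O(1),
\end{equation}
where $P$ is omitted if $\cP$ is finite. We examine $\kappa+\cone{Q,P}$ for each $\kappa$ in the list.
\begin{itemize}
\item Let $\kappa$ have type (1) or (2). The sum lies in $\kappa'+\cone u$, where $\kappa'$ is obtained from $\kappa$ by adjoining $Q$ or $P$ if $\kappa$ has no operation of that kind. As $Q$ and $P$ act trivially, $\kappa'\subset W(M)$ unless $\kappa'=\cone{Q_0,P}$.
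\item If $\kappa$ is $\cone{P^i_j,\tau}$ or $\cone{P^i_j,\rho}$, then $\kappa+\cone u$ already contains $[Q]$ and $[P]$.
\item If $\kappa=\cone{Q_j,\tau}$, the sum lies in $(\kappa\cup\cone{Q_j,P})+\cone u$, because $2[P]+[\tau]\in2[Q_j]+\cone u$. This reduces to the first case.
\item The cone $\cone\tau$ lies in one of type (3), and $\cone\rho$ lies in one of type (4) if there is any. Over $\R$ there is one whenever $\cP$ is infinite.
\end{itemize}
So \eqref{eq:crude} proves the theorem, except in the following two cases. In each, we suppose that $\cS(M)$ has points $z$ arbitrarily far from $U$ and derive a contradiction. ``Near'' means within a distance independent of $z$.

\emph{Case 1: $F=\R$ and there is no cone of type (4).} Then $\cP$ is finite, and $z$ is near $\cone{Q,\rho,u}$. Since $z$ is far from $\cone{Q,u}$ and $\cone{\rho,u}$, both $e-p$ and $p$ are large at $z$. The theorem holds for $M^\C$ by the above. In the region $e>p\ge0$, the set $U(M^\C)$ is given by $q\ge dp$, where $d$ is the least $q(x)$ among the cones of type (3). So the whole ray $z+\cone\rho$ is far from $U(M^\C)$, and $\rho$ acts injectively along it. By Lemma~\ref{lem:approx}(i), the group $G=\Ext_{B_j}(M,\M)[\rho^{-1}]$ is nonzero in degree $z$ for large $j$.

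On the other hand, all Margolis homology groups of $M^\sigma$ vanish. So $M^\sigma$ is free over $\cP$, which is a regraded Hopf subalgebra of the classical Steenrod algebra \cite{AM71}. By Lemma~\ref{lem:real}, $\theta$ acts surjectively on $G$ in the range $p>0$. Since $\theta$ raises $q-w$, which is bounded below, $G$ vanishes for $p>0$. This is a contradiction.

\emph{Case 2: $\cP$ is infinite, $Q_0\in B$ and $H(\bar M;Q_0)\ne0$.} Then $z$ is near $\cone{Q_0,P,u}$ and far from $\cone{Q_0,u}$. So $p-e$ is large at $z$, and $e$ is bounded below. Let $h_0=h_{\tau_0}$, and let $M_1$ be the tensor product of $M$ with the rank two module that represents $h_0$. It is an extension of two shifts of $M$, with connecting map $h_0$, and $H(\bar M_1;Q_0)=0$. Hence the theorem holds for $M_1$. The cones of $W(M_1)$ are cones of $W(M)$ that do not involve $Q_0$.

We claim that $z+j[Q_0]$ is far from $U(M_1)$ for all $j\ge0$. Suppose that it is near $y\in\kappa+\cone u$, with $\kappa$ a cone of $W(M_1)$. As $e(y)<p(y)$, the cone $\kappa$ is $\cone{P'}$, $\cone{Q',P'}$, $\cone{P',\tau}$ or $\cone{P',\rho}$. Thus
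\[
y\in(p(y)-e(y))[P']+e(y)v+\cone u,
\]
where either $e(y)=0$, or $v$ is $[Q']$, $[P']+\frac12[\tau]$ or $[P']+[\rho]$. Each of these vectors lies in $[Q_0]+\cone u$. So $y-j'[Q_0]\in\kappa+\cone u\subset U$ for $j'=\min(j,e(y))$. Since $e(z)$ is bounded below, $j-j'$ is bounded. Then $z$ is near $U$, which is false, and the claim follows. Therefore $h_0$ acts injectively along $z+\cone{Q_0}$, and $\Ext_B(M,\M)[h_0^{-1}]$ is nonzero in degree $z$.

We finish by showing that this localization vanishes in the region $e-p<\min_\Delta e$. Consider first $\Ext_{\bar B_j}(\bar M,\F)[h_0^{-1}]$. Repeatedly kill the top nonzero power $y=\xi_i^{2^a}$ of the first nonzero $\xi_i$. By Lemma~\ref{lem:nil} a power of $h_0$ kills $h_y$, so by Lemma~\ref{lem:les} each restriction map is injective after inverting $h_0$. We end with an exterior algebra on some of the $Q_i$, whose Ext groups vanish in the region. By Lemma~\ref{lem:approx}(i), $\Ext_{\bar B}(\bar M,\F)[h_0^{-1}]$ vanishes there too.

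Over $\C$ it follows that every class in the region is infinitely divisible by $\tau$. It is therefore zero, because $q-w-p$ is bounded below. Over $\R$ it then follows that every class in the region is divisible by $\rho$. It is therefore zero, because the formula for $\eta_R(\tau)$ gives $\rho h_0=0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:B} determines the optimal cone; we have not optimized the bounded error. The converse in Theorem~\ref{thm:main} is not proved when $\nu(F)=\infty$, $M$ has infinite rank and $r\ge2$ all hold at once. The case $r=1$ characterizes, over every field, all vanishing planes with $\ell(u)>0$ and $\ell$ bounded below on $\Delta$.
\end{rem}

We end with the two phenomena from the introduction, and with an example showing that the cones of type (2) cannot be omitted.

\begin{exmp}
Let $B=\cA$ and $M=\M$. Over $\C$ we find
\[
U(\M)=\{0\le p\le e,\ q\ge p\}\ \cup\ \{0\le e\le p,\ w\ge p\},
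\]
from the cones $\cone{Q_0,\tau}$ and $\cone{Q_1,P^1_1}$. The points strictly between the $h_0$-tower and the $h_1$-tower have $0<e<p$ and $w<p$, so they lie outside $U(\M)$. This agrees with \cite{GI}. Over $\R$ the cone $\cone{P^1_1,\rho}$ appears, and $U(\M)=\{p\ge0,\ e\ge0,\ q-w\ge p\}$.
\end{exmp}

\begin{exmp}
Let $F=\C$, $B=\cA(1)$ and $P=P^1_1$. Let $Y=B/BQ_1$. On $\bar Y$ the operation $Q_1$ is zero, while $Q_0$ and $P$ are acyclic. Let $N\subset\tau^{-1}B$ be the submodule generated by $1$ and $\tau^{-1}P$; compare \cite[Ex.~4.6]{GIR}. It is free of rank two over the exterior $\M$-algebra on $Q_0$ and $Q_1$. It is not $B$-free, since $P$ kills the bottom class of $\bar N$. So $H(\bar N;P)\ne0$.

Thus $Y\oplus N$ and the rank two module $\cA(0)$ have nonzero Margolis homology for exactly the same Margolis elements, both modulo $\tau$ and with $\tau=1$. However, $Q_1+P$ is zero on $\cA(0)/\tau$. It is acyclic on $\bar Y$, and also on $\bar N$, as one sees by filtering by $e$. Hence
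\[
W(\cA(0))=\cone{Q_1,\tau}\cup\cone{Q_1,P},\qquad W(Y\oplus N)=\cone{Q_1,\tau}\cup\cone P .
\]
By Theorem~\ref{thm:B} the two modules have different vanishing regions.
\end{exmp}

\end{document}
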